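\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ua}{\underline{a}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
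\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Laplacians on Expanding Metric Graphs]{Laplacians on Expanding Metric Graphs: Walks, Poisson Statistics and Tanner's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tanner conjectured that large quantum graphs have random matrix spectral statistics whenever the gap of the associated Markov matrix closes more slowly than the inverse number of edges. We disprove this conjecture. For every $d\geq3$ we construct simple $d$-regular graphs whose gap does not close at all, while the standard Laplace operator, with arbitrary rationally independent edge lengths of bounded ratio, has Poisson statistics and localized eigenfunctions. Tanner's unitary ensemble on these graphs has Poisson statistics as well.
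\end{abstract}

\maketitle

\section{Introduction}

The purpose of this work is to decide whether rapid mixing of the classical motion on a metric graph forces the eigenvalues of its Laplace operator to obey random matrix statistics. We show that it does not. The necessary notions are collected in Section \ref{sec:basic}. For background see \cite{BG}, \cite{BK}, \cite{GS}.

Since the work of Kottos and Smilansky \cite{KoSm}, metric graphs have been a principal model for the Bohigas--Giannoni--Schmit conjecture \cite{BGS}, which links classical chaos to random matrices. On a graph with $N$ edges the classical motion is a Markov chain, and chaos is measured by its spectral gap $\gamma$. In 2001 Tanner \cite{Tanner} conjectured that random matrix statistics emerge whenever $N\gamma\to\infty$. This has become the customary criterion for universality on graphs \cite{GS}. Supersymmetric calculations support it if $\gamma$ decays no faster than $N^{-\alpha}$ with $\alpha<1/2$ \cite{GA}, and for completely connected graphs with a gap that stays open \cite{PW}. Similar gap conditions have been proposed for quantum ergodicity \cite{GKP}. The familiar non-universal families, stars \cite{BeKe} and chains \cite{SS}, have $\gamma=O(1/N)$ and are compatible with the conjecture. For recent rigorous results on mesoscopic statistics of random quantum graphs see \cite{MO}.

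We construct, for every $d\geq3$, simple $d$-regular graphs with standard boundary conditions such that $\gamma$ is bounded away from zero and the spectral statistics are Poisson (Theorem \ref{thm:main}). This holds for every choice of rationally independent lengths of bounded ratio, and also for the unitary ensemble in which the conjecture was first stated. Most eigenfunctions are concentrated on boundedly many edges, so that a gap does not imply quantum ergodicity either. Neither large girth nor high connectivity restores the conjecture. The gaps in our examples are small constants, and we make no claim about typical graphs or complete graphs.

Our starting point is the method of Kostrykin and Schrader \cite{KS}. They express Green's function through the finite matrix $(\1-\fS T)^{-1}$, expand it in walks, and control the expansion by grouping reflected walks with the reflectionless walk from which they arise. They work at large negative energy, where long walks are damped. On the spectrum there is no damping. There we sum the reflections exactly and find that on suitable graphs they themselves make the remaining expansion converge (Theorem \ref{thm:decay}). We then prove that uniform square summability of the columns of $(\1-\fS T)^{-1}$ implies Poisson statistics, whatever the geometry of the graph (Theorem \ref{thm:poisson}).

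The mechanism is Anderson localization, which has long been known to be compatible with exponential volume growth \cite{AAT}. The use of fractional moments is due to Aizenman and Molchanov \cite{AM}; for its combination with self-avoiding walks see \cite{Hu}. Unitary models with a small coupling parameter have been treated in \cite{HJS} and, on trees, in \cite{HJ}. Our estimate for chains is a version of the random phase argument of \cite{ATAF}. The closest result on statistics known to us is Geisinger's theorem \cite{Ge} for the strongly disordered Anderson model on random regular graphs. It rests on Minami's estimate \cite{Mi} for perturbations of rank one. An edge length is a perturbation of rank two, and for higher rank that approach in general gives only compound Poisson limits \cite{HK}. We avoid Minami's estimate by identifying the Palm distribution of the spectrum.

The counterexamples are assembled in Section \ref{sec:examples}.

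\section{Basic Structures}\label{sec:basic}

All graphs $\cG=(V,\cI,\partial)$ are finite, connected and simple. They have no external edges and no vertices of degree two. We set $N=|\cI|$. The edge lengths $\ua=\{a_i\}_{i\in\cI}$ lie in $[1,a_+]$, where $a_+>1$ is arbitrary but fixed. We write $\ell=\sum_i a_i$ and $\varrho=\ell/\pi$.

Let $\cK\cong\C^{2N}$ be the Hilbert space with an orthonormal basis labelled by the ends of the edges. Let $P_i$ be the projection onto the two ends of the edge $i$, and set
\[
P_\Lambda=\sum_{i\in\Lambda}P_i\quad(\Lambda\subset\cI),\qquad L=\sum_{i\in\cI}a_iP_i.
\]
The operator $J$ interchanges the two ends of every edge.

We consider the Laplace operator $\Delta$ with standard boundary conditions: functions are continuous, and their outgoing derivatives add up to zero at each vertex. These conditions correspond to the unitary matrix $\fS$ with
\begin{equation}\label{S}
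\fS_{bc}=\frac{2}{\deg(v)}-\delta_{bc}
\end{equation}
if the ends $b,c$ lie at the same vertex $v$, and $\fS_{bc}=0$ otherwise. Note that $|\fS_{bb}|\geq1/3$. For $\theta,\varphi\in\T:=(\R/2\pi\mathbb{Z})^{\cI}$ put
\[
T(\theta)=\bigoplus_{i\in\cI}\e^{\ii\theta_i}
\begin{pmatrix}0&\e^{\ii\varphi_i}\\ \e^{-\ii\varphi_i}&0\end{pmatrix},
\qquad U(\theta)=\fS T(\theta).
\]
The magnetic phases $\varphi$ are fixed and are omitted from the notation. In statements about $\Delta$ we take $\varphi=0$. By Theorem 3.2 in \cite{KS} and its proof, the eigenfunctions of $-\Delta$ with eigenvalue $\sk^2$, $\sk>0$, are precisely
\begin{equation}\label{eigenfunction}
\psi_i(x)=\chi_i^{(-)}\e^{\ii\sk x}+\chi_i^{(+)}\e^{\ii\sk(a_i-x)},
\qquad 0\neq\chi\in\Ker(\1-U(\sk\ua)).
\end{equation}

Let $\sk_1\leq\sk_2\leq\ldots$ be the square roots of the positive eigenvalues. Weyl's law states that $\sk_j\sim j/\varrho$. Assume that the lengths are rationally independent and choose $\kappa$ uniformly in $[0,K]$. The \emph{level process} of $(\cG,\ua)$ is the limit in distribution of $\sum_j\delta_{\varrho(\sk_j-\kappa)}$ as $K\to\infty$. The \emph{spacing distribution} is the limit of the empirical distributions of the numbers $\varrho(\sk_{j+1}-\sk_j)$. Both limits exist, see Lemma \ref{lem:ergodic}.

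The classical motion is the Markov chain with the doubly stochastic matrix $M_{bc}=|U_{bc}|^2$, which does not depend on $\theta$ or $\varphi$. With $\mathbf 1$ the constant vector, its gap is
\[
\gamma(\cG)=1-\max\{|\lambda|:\ \lambda\in\spec(M|_{\mathbf 1^\perp})\}.
\]
The \emph{unitary ensemble} of $\cG$ consists of the matrices $\fS JD$, where $D$ is diagonal with $2N$ independent entries uniformly distributed on the unit circle. Tanner's conjecture asserts that if $N\gamma(\cG)\to\infty$, then the local statistics of its eigenphases approach those of one of the three classical random matrix ensembles. The version for Laplace operators asserts the same for the level process.

\begin{definition}
A sequence of point processes on $\R$ is \emph{asymptotically Poisson} if it converges in distribution to the Poisson process of unit intensity and its correlation measures of all orders converge vaguely to Lebesgue measure.
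\end{definition}

\begin{theorem}\label{thm:main}
For every $d\geq3$ there are $d$-regular graphs $\cG_n$ with $N_n\to\infty$ and $\inf_n\gamma(\cG_n)>0$ which have the following properties, for any choice of rationally independent lengths in $[1,a_+]$.
\begin{itemize}
\item[(i)] The level processes are asymptotically Poisson, and the spacing distributions converge weakly to $\e^{-s}ds$.
\item[(ii)] For every $\delta>0$ there is an $R$, independent of $n$, such that in any orthonormal eigenbasis $\{\psi_j\}$ of $\Delta$ on $\cG_n$ each $\psi_j$, apart from a set of indices of upper density at most $\delta$, has $L^2$-mass at least $1-\delta$ on some set of at most $R$ edges.
\item[(iii)] The eigenphases of the unitary ensemble, continued periodically and multiplied by $N_n/\pi$, are asymptotically Poisson.
\end{itemize}
The same assertions hold for a sequence of graphs with bounded degrees and girth tending to infinity, and, for any given $q$, for a sequence of $q$-connected regular graphs of fixed degree.
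\end{theorem}

\begin{remark}
For $d=3$ every unitary matrix with $|U_{bc}|^2=M_{bc}$ is conjugate to some $\fS JD$. Indeed, $UJ$ consists of $3\times3$ blocks $w$ whose entries have the moduli of \eqref{S}. After multiplying rows and columns by phases, the first row and column of $w$ agree with \eqref{S}. Orthogonality gives $w_{22}+w_{23}=1/3$, which forces $w_{22}=-1/3$ and $w_{23}=2/3$, and likewise for the third row. Thus (iii) does not depend on a special quantization of $M$.
\end{remark}

\section{Eigenvalues as a Point Process}\label{sec:process}

From now on $\theta$ is uniformly distributed on $\T$. Set
\[
m(\theta)=\dim\Ker(\1-U(\theta)),\qquad \cZ=\{\theta\in\T:\ m(\theta)>0\},
\]
and
\[
\xi_\theta=\sum_{\sk\in\R}m(\theta+\sk\ua)\,\delta_{\varrho\sk},\qquad
F_\theta(z)=\det\bigl(\1-U(\theta)\e^{\ii zL}\bigr).
\]
The point process $\xi_\theta$ is stationary, and we write $\xi_\theta(f)=\int f\,d\xi_\theta$. Note that $U(\theta+\sk\ua)=U(\theta)\e^{\ii\sk L}$. Adding $t$ to all $\theta_i$ multiplies $U$ by $\e^{\ii t}$, so $\cZ$ is a null set.

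For $\Im\zeta>0$ put $\zeta'=\zeta+\ii\Im\zeta$ and
\[
h_\zeta(u)=\log\frac{|u-\zeta'|}{|u-\zeta|},\qquad u\in\R.
\]
This function is comparable to $(1+u^2)^{-1}$, and its integral is $\pi\Im\zeta$.

\begin{lemma}\label{lem:det}
All zeros of $F_\theta$ are real, and the order of a zero $\sk$ is $m(\theta+\sk\ua)$. The map $\theta\mapsto\xi_\theta$ is vaguely continuous, and
\begin{equation}\label{hadamard}
\xi_\theta(h_\zeta)=\log\left|\frac{F_\theta(\zeta'/\varrho)}{F_\theta(\zeta/\varrho)}\right|+\pi\Im\zeta.
\end{equation}
\end{lemma}

\begin{proof}
For nonreal $z$ either $U\e^{\ii zL}$ or its inverse has norm less than one. To compute the order we may take $\sk=0$. Write $\1-U\e^{\ii zL}=\1-U-\ii zUL+O(z^2)$ in blocks with respect to $\Ker(\1-U)$ and its orthogonal complement. The compression of $L$ to the kernel is positive definite, so $F_\theta(z)$ equals $z^{m(\theta)}(c+O(z))$ with $c\neq0$. Continuity now follows from Hurwitz's theorem.

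For real $\sk$ unitarity gives $\overline{F_\theta(\sk)}=F_\theta(\sk)\e^{-2\ii\ell\sk}/\det U$. Hence $\e^{-\ii\ell z}F_\theta(z)$ is a constant multiple of a real entire function of exponential type. The moduli of the exponential factors in its Hadamard product therefore depend only on $\Re z$. This proves \eqref{hadamard}.
\end{proof}

\begin{lemma}\label{lem:ergodic}
For rationally independent lengths the level process exists and has the law of $\xi_\theta$. The spacing distribution $\mu$ exists, and for almost all $s>0$
\[
\mu((s,\infty))=-\frac{d}{ds}\,\Prob\{\xi_\theta((0,s])=0\}.
\]
The probability on the right is a convex function of $s$.
\end{lemma}

\begin{proof}
By the Kronecker--Weyl theorem $\kappa\ua$ converges in distribution to $\theta$. The first claim follows from \eqref{eigenfunction} and the continuity of $\xi_\theta$. Let $s_j=\varrho(\sk_{j+1}-\sk_j)$. A stationary point process has no fixed atoms, so the probabilities that $(0,s]$ contains no point converge. By Weyl's law this means that
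\[
\lim_{r\to\infty}\frac1r\sum_{j\leq r}(s_j-s)_+=\Prob\{\xi_\theta((0,s])=0\}.
\]
If convex functions converge, then their one-sided derivatives converge wherever the limit is differentiable. Here these derivatives are, up to sign, the tails of the empirical distributions of the $s_j$. These distributions are tight, since their means tend to one.
\end{proof}

\subsection{The spectrum seen from an eigenvalue}

For $\theta\notin\cZ$ and either $\Im z>0$ or $z=0$ define
\[
G(z)=(\1-U\e^{\ii zL})^{-1},\qquad C_i(z)=-\ii P_i(2G(z)-\1)P_i,
\]
where $C_i(z)$ is regarded as a $2\times2$ matrix. We abbreviate $G=G(0)$ and $C_i=C_i(0)$. The matrix $G(z)$ is the nontrivial factor in the formula for Green's function in \cite[Lemma 4.2]{KS}. Since $U$ is unitary,
\begin{equation}\label{GU}
GU=G-\1=-G^\dagger.
\end{equation}
In particular, $C_i$ is self-adjoint.

Let $e_i$ be the $i$-th coordinate vector of $\R^{\cI}$ and let $0<t<2\pi$. Then
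\begin{equation}\label{factor}
\1-U(\theta+te_i)\e^{\ii zL}
=(\1-U\e^{\ii zL})\bigl[\1-(\e^{\ii t}-1)(G(z)-\1)P_i\bigr].
\end{equation}
The matrix in square brackets is block triangular. Its diagonal blocks are an identity matrix and
\[
-\tfrac{\ii}{2}(\e^{\ii t}-1)\bigl(C_i(z)+\cot\tfrac t2\bigr).
\]
Thus $m(\theta+te_i)$ is the multiplicity of $-\cot(t/2)$ as an eigenvalue of $C_i$.

We define a random point $\theta^*\in\cZ$ as follows. Independently of $\theta$ choose an edge $i$ with probability $a_i/\ell$. Let $c_1,c_2$ be the eigenvalues of $C_i$ in uniformly random order, and set
\[
\theta^*=\theta+te_i,\qquad\text{where}\quad\cot(t/2)=-c_1.
\]
By \eqref{factor} and \eqref{GU},
\begin{gather}
\Ker(\1-U(\theta^*))\subset\Ran(G^\dagger P_i),\label{kernel}\\
F_{\theta^*}(z)/F_\theta(z)=-\tfrac14(\e^{\ii t}-1)^2\det(C_i(z)-c_1).\label{ratio}
\end{gather}

The next result says that $\xi_{\theta^*}$ has the Palm distribution of $\xi_\theta$. It is a form of the measure of Barra and Gaspard \cite{BaGa}, whose linear dependence on the lengths is also used in \cite{ABB}.

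\begin{proposition}\label{prop:palm}
For every Borel function $\Phi\geq0$ on $\R\times\T$,
\begin{equation}\label{palm}
\E\sum_{\sk\in\R}m(\theta+\sk\ua)\,\Phi(\varrho\sk,\theta+\sk\ua)
=\int_\R\E\,\Phi(u,\theta^*)\,du.
\end{equation}
In particular, $\xi_\theta$ has unit intensity.
\end{proposition}

\begin{proof}
The real algebraic set $\cZ$ is a finite disjoint union of smooth manifolds of dimension at most $N-1$. On those of dimension $N-1$ let $\mathbf n$ be a unit normal and $dS$ the surface measure. For $w\in\R^{\cI}$ set $d\nu_w=(2\pi)^{-N}m\,|\mathbf n\cdot w|\,dS$. The area formula for the map $(t,x)\mapsto x-tw$ gives, for Borel functions $\Psi\geq0$,
\begin{equation}\label{area}
\E\sum_{t\in\R}m(\theta+tw)\Psi(t,\theta+tw)=\int_\R\int_{\cZ}\Psi(t,x)\,d\nu_w(x)\,dt.
\end{equation}
The manifolds of lower dimension affect only a null set of $\theta$.

No vector $w$ with positive entries is tangent to $\cZ$. To see this, let $x(t)$ be a smooth curve in $\cZ$ with $x'(0)=w$. Choose unit vectors $\chi_t$ fixed by $U(x(t))$, and let $\chi$ be their limit along a sequence $t\to0$, $t\neq0$. Then $\chi$ is fixed by $U(x(0))$ and by its adjoint, whence
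\[
\langle\chi,[U(x(t))-U(x(0))]\chi_t\rangle=0.
\]
Dividing by $t$ and passing to the limit gives $\sum_iw_i\|P_i\chi\|^2=0$, which is impossible.

Therefore $\mathbf n$ has no two entries of opposite sign, and $\nu_{\ua}=\sum_ia_i\nu_{e_i}$. Apply \eqref{area} with $w=e_i$ and with $t$ restricted to $[0,2\pi)$. For $\theta\notin\cZ$ the sum runs over the two eigenvalues of $C_i$. Hence $\pi\nu_{e_i}$ is the law of $\theta^*$ given $i$, and $\nu_{\ua}/\varrho$ is the law of $\theta^*$. Now \eqref{area} with $w=\ua$ is \eqref{palm}.
\end{proof}

The following bound adapts an argument of Combes, Germinet and Klein \cite{CGK}.

\begin{lemma}\label{lem:moments}
For a compact interval $I$ and $r\in\mathbb N$, the moment $\E\,\xi_\theta(I)^r$ is bounded by a constant depending only on $r$ and $|I|$.
\end{lemma}

\begin{proof}
Let $a_b$ be the length of the edge with end $b$. Let $\mathsf p_\theta$ be the self-adjoint operator $-\ii\,d/dx$ on $\bigoplus_bL^2(0,a_b)$ with boundary condition $\phi(0)=U(\theta)\phi(\ua)$, where $\phi(\ua)=\{\phi_b(a_b)\}_b$. Its spectrum is discrete, and $\sk$ has multiplicity $m(\theta+\sk\ua)$.

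In the spectral subspace of $\mathsf p_{\theta^*}$ for an interval $[c-s,c+s]$, the condition $P_i\phi(\ua)=0$ defines a subspace of codimension at most two. This subspace lies in the domain of $\mathsf p_\theta$, and $\|(\mathsf p_\theta-c)\phi\|\leq s\|\phi\|$ on it. By the spectral theorem $\xi_{\theta^*}(I)\leq\xi_\theta(I)+2$ for every compact interval $I$. From \eqref{palm} and stationarity we get
\[
\E\,\xi_\theta(I)^{r+1}=\int_I\E\,\xi_{\theta^*}(I-u)^r\,du\leq|I|\,\E(\xi_\theta(I)+2)^r,
\]
and the claim follows by induction.
\end{proof}

\section{The Resolvent: A Criterion for Poisson Statistics}\label{sec:poisson}

In this section $\cG_n$ is a sequence of graphs with $N_n\to\infty$, each with arbitrary magnetic phases and arbitrary lengths in $[1,a_+]$. The following condition is a uniform, finite volume analogue of the condition of Simon and Wolff \cite{SW}. It does not involve the lengths.

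\begin{definition}\label{def:loc}
The sequence $\cG_n$ is \emph{localized} if for every $\delta>0$ there is an $R$ with the following property. For every $n$ and every edge $i$ of $\cG_n$ there is a nonrandom set $\Lambda\ni i$ of at most $R$ edges such that
\[
\Prob\{\|(\1-P_\Lambda)GP_i\|>\delta\}\leq\delta.
\]
\end{definition}

\begin{theorem}\label{thm:poisson}
For a localized sequence the processes $\xi_\theta$ are asymptotically Poisson.
\end{theorem}

We will show that passing from $\theta$ to $\theta^*$ creates one point at the origin and asymptotically leaves the other points in place. This requires three lemmas.

\begin{lemma}\label{lem:apriori}
Let $A$ be a contraction on $\C^p$. The mean over $t\in[0,2\pi]$ of $|[(\1-\e^{\ii t}A)^{-1}]_{bc}|^{1/2}$ is at most $4$, and that of $\|(\1-\e^{\ii t}A)^{-1}\|^{1/2}$ is at most $4p^2$. In particular, $\E|G_{bc}|^{1/2}\leq4$.
\end{lemma}

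\begin{proof}
This is Kolmogorov's argument. For a unit vector $x$ the function $f(w)=\langle x,(\1-wA)^{-1}x\rangle$ has positive real part in the unit disc, and $f(0)=1$. Hence $|f|^{1/2}\leq\sqrt2\,\Re f^{1/2}$. By the mean value property and Fatou's lemma, the mean of $|f|^{1/2}$ over the circle is at most $\sqrt2$. By polarization an off-diagonal entry is a combination of four such functions with coefficients of modulus $1/2$. This gives the first bound, and summing over the entries gives the second. The last assertion follows by adding $t$ to all $\theta_i$.
\end{proof}

\begin{lemma}\label{lem:split}
For every edge $i$ and $0<\eta<1$, the eigenvalues of $C_i$ satisfy
\[
\Prob\{|c_1-c_2|\leq\eta\}\leq10/\log(1/\eta).
\]
\end{lemma}

\begin{proof}
Let $b,c$ be the two ends of $i$. Then $|c_1-c_2|\geq2|(C_i)_{bc}|=4|G_{bc}|$. The rational function $w^{-1}[(\1-wU)^{-1}]_{bc}$ has no poles in the open unit disc. Its value at zero is the weight $U_{bc}$ of a single reflection, and $|U_{bc}|=|\fS_{bb}|\geq1/3$. Jensen's formula gives $\E\log|G_{bc}|\geq-\log3$. By Lemma \ref{lem:apriori} the positive part of $\log|G_{bc}|$ has mean at most $8$. So its negative part has mean at most $10$, and Markov's inequality applies.
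\end{proof}

Below, $o_\Prob(1)$ denotes a quantity which tends to zero in probability as $n\to\infty$, uniformly in the edge $i$. Tightness is understood uniformly in $n$ and $i$.

\begin{lemma}\label{lem:linear}
For a localized sequence the norms $\|GP_i\|$ are tight. For each fixed $\zeta$ with $\Im\zeta>0$,
\begin{equation}\label{linear}
\varrho\,\bigl(C_i(\zeta/\varrho)-C_i\bigr)=-2\zeta\,\Omega_i+o_\Prob(1),
\qquad\Omega_i:=P_iG^\dagger LGP_i\geq\tfrac14P_i.
\end{equation}
\end{lemma}

\begin{proof}
Tightness follows from Definition \ref{def:loc} and from Lemma \ref{lem:apriori} applied to the at most $4R$ entries of $P_\Lambda GP_i$. The lower bound on $\Omega_i$ holds because $L\geq\1$ and $\|\1-U\|\leq2$.

Put $z=\zeta/\varrho$ and $K=G(z)U(\e^{\ii zL}-\1)$, so that $G(z)=(\1+K)G$. Since
\[
\|G(z)\|\leq(1-\e^{-\Im z})^{-1},\qquad\|\e^{\ii zL}-\1\|\leq a_+|z|,
\]
we have $\|K\|\leq C$ with a nonrandom constant depending only on $\zeta$ and $a_+$. Fix $\delta$ and take $\Lambda$ from Definition \ref{def:loc}. By \eqref{GU},
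\[
KP_\Lambda=(\1+K)(G-\1)P_\Lambda(\e^{\ii zL}-\1).
\]
As $|\Lambda|\leq R$, the norms $\|GP_\Lambda\|$ are tight, and so $\|KP_\Lambda\|=o_\Prob(1)$. Moreover,
\[
\|(G(z)-G)P_i\|\leq\|KP_\Lambda\|\,\|GP_i\|+C\|(\1-P_\Lambda)GP_i\|.
\]
Since $\delta$ is arbitrary, the left side is $o_\Prob(1)$.

The resolvent identity in the other order, together with \eqref{GU}, gives
\[
\varrho\,(C_i(z)-C_i)=2\ii\,(GP_i)^\dagger\,\varrho(\e^{\ii zL}-\1)\,G(z)P_i.
\]
Here $\varrho(\e^{\ii zL}-\1)=\ii\zeta L+O(1/\varrho)$ in norm, and \eqref{linear} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Let $y$ be a unit eigenvector of $C_i$ with eigenvalue $c_1$. Computing the determinant in an eigenbasis of $C_i$, we obtain from Lemma \ref{lem:linear}
\[
\varrho\det(C_i(\zeta/\varrho)-c_1)=-2\zeta\,(c_2-c_1)\langle y,\Omega_iy\rangle+o_\Prob(1).
\]
The coefficient of $\zeta$ does not depend on $\zeta$, and by Lemma \ref{lem:split} its reciprocal is tight. Hence \eqref{hadamard} and \eqref{ratio} yield
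\[
\xi_{\theta^*}(h_\zeta)-\xi_\theta(h_\zeta)=\log|\zeta'/\zeta|+o_\Prob(1).
\]
In other words,
\begin{equation}\label{addpoint}
\xi_{\theta^*}(f)=\xi_\theta(f)+f(0)+o_\Prob(1)
\end{equation}
for every $f$ in the linear span of the functions $h_\zeta$.

Any $f\in C_c(\R)$ is a limit of such linear combinations in the norm $\sup_u(1+u^2)|f(u)|$. Indeed, $(\pi\eta)^{-1}h_{\ii\eta}$ is an approximate identity bounded by $\eta/u^2$. Therefore $(\pi\eta)^{-1}\int f(x)h_{x+\ii\eta}\,dx$ tends to $f$ in this norm as $\eta\to0$, and for fixed $\eta$ its Riemann sums converge in the same norm. The variables $\xi_\theta(h_\ii)$ have mean $\pi$, so they are tight, and by \eqref{addpoint} so are the variables $\xi_{\theta^*}(h_\ii)$. As $h_\ii$ is comparable to $(1+u^2)^{-1}$, relation \eqref{addpoint} extends to all $f\in C_c(\R)$.

Let $f\in C_c(\R)$ be nonnegative and put $\cL_n(s)=\E\,\e^{-s\xi_\theta(f)}$ for $0\leq s\leq1$. By \eqref{palm}, \eqref{addpoint}, stationarity and dominated convergence,
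\begin{align*}
-\cL_n'(s)&=\int_\R f(u)\,\E\exp\{-s\,\xi_{\theta^*}(f(u+\cdot))\}\,du\\
&=\cL_n(s)\int_\R f(u)\e^{-sf(u)}du+r_n(s),
\end{align*}
where $r_n(s)\to0$ pointwise and $|r_n(s)|\leq\int f$. Solving this equation with $\cL_n(0)=1$ gives
\[
\lim_{n\to\infty}\cL_n(1)=\exp\Bigl\{-\int_\R(1-\e^{-f(u)})\,du\Bigr\}.
\]
This is the Laplace functional of the Poisson process, so convergence in distribution follows. By Lemma \ref{lem:moments} all powers of $\xi_\theta(I)$ are uniformly integrable. Hence the correlation measures converge as well.
\end{proof}

\begin{proposition}\label{prop:eigenfunctions}
A localized sequence with $\varphi=0$ and rationally independent lengths has property (ii) of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Take $\delta$ and $R$ as in Definition \ref{def:loc}. Let $\cB$ be the set of those $x\in\T$ for which $\Ker(\1-U(x))$ contains a unit vector $\chi$ with $\|(\1-P_\Lambda)\chi\|\geq3\delta$ for all $\Lambda$ with $|\Lambda|\leq R$. This set is closed.

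By \eqref{kernel} and \eqref{GU}, a unit vector in $\Ker(\1-U(\theta^*))$ has the form $(G-\1)y$ with $y\in\Ran P_i$ and $\|y\|\leq2$. Therefore $\Prob\{\theta^*\in\cB\}\leq\delta$. The function
\[
\theta\mapsto\sum_{0\leq\sk\leq1}m(\theta+\sk\ua)\,1_{\cB}(\theta+\sk\ua)
\]
is bounded and upper semicontinuous by Lemma \ref{lem:det}, and its mean is at most $\varrho\delta$ by \eqref{palm}. Equidistribution and Weyl's law show that the indices $j$ with $\sk_j\ua\in\cB$ have upper density at most $\delta$.

By \eqref{eigenfunction} the mass of an eigenfunction on the edge $i$ is $a_i\|P_i\chi\|^2(1+O(1/\sk))$. So for all other large $j$, the mass of $\psi_j$ outside a suitable set of at most $R$ edges is at most $10a_+\delta^2$. Since $\delta$ is arbitrary, the claim follows.
\end{proof}

\begin{remark}
Property (ii) excludes quantum ergodicity. Let $w_{ji}$ be the mass of $\psi_j$ on the edge $i$, and take $\delta=1/2$. For independent uniform signs $f_i$, the mean square of $\sum_if_i(w_{ji}-a_i/\ell)$ is at least $\sum_iw_{ji}^2-2a_+/N$, and $\sum_iw_{ji}^2\geq1/(4R)$ for the nonexceptional $j$. Hence for some choice of signs
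\[
\limsup_{r\to\infty}\frac1r\sum_{j\leq r}\Bigl|\sum_if_i\Bigl(w_{ji}-\frac{a_i}{\ell}\Bigr)\Bigr|^2\geq\frac1{8R}-\frac{2a_+}{N}.
\]
\end{remark}

\section{Weakly Coupled Clusters: Decay of Green's Function}\label{sec:walks}

For $X\subset V$ let $\cK_X$ be the span of the ends lying at vertices of $X$, and let $\Pi_X$ be the projection onto it. Such an end is a \emph{port} of $X$ if the other end of its edge does not lie at $X$. The remaining ends belong to the \emph{inner} edges of $X$, and $Q_X$ denotes the projection onto their span.

Given incoming amplitudes $u$ on the ports, consider the equation
\begin{equation}\label{scatter}
\chi=\fS(u+TQ_X\chi),\qquad\chi\in\cK_X.
\end{equation}
Adding $t$ to all inner phases multiplies $\fS TQ_X$ by $\e^{\ii t}$. Hence the inverse $W_X=(\1-\fS TQ_X)^{-1}$ on $\cK_X$ exists almost surely, and $\chi=W_X\fS u$. The \emph{scattering matrix} of $X$ is defined by $\Sigma_Xu=(\1-Q_X)\chi$. It collects all walks from port to port within $X$. It is unitary, since \eqref{scatter} gives $\|\chi\|^2=\|u\|^2+\|Q_X\chi\|^2$. Both $W_X$ and $\Sigma_X$ depend only on the phases of the inner edges. The \emph{transmission} at the port $b$ is
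\[
\tau_{X,b}=\bigl(1-|(\Sigma_X)_{bb}|^2\bigr)^{1/2}.
\]

\begin{theorem}\label{thm:decay}
Let $p,q\geq2$ and $\varepsilon_q=q^{-1}(64q)^{-2q}$. Suppose that the vertices of each $\cG_n$ are partitioned into sets, called clusters, such that
\begin{itemize}
\item[(a)] every cluster $X$ has at most $q$ ports, and $\dim\cK_X\leq p$;
\item[(b)] any two clusters are joined by at most one edge;
\item[(c)] $\E\,\tau_{X,b}\leq\varepsilon_q$ for every port $b$ of every cluster $X$.
\end{itemize}
Then the sequence $\cG_n$ is localized.
\end{theorem}

The proof is prepared by summing the reflections, first inside the clusters and then on the edges between them.

\subsection{Walks between clusters}

An edge joining two different clusters is called a \emph{link}. Let $P$ be the projection onto the ends of all links. Set $W=\bigoplus_XW_X$ and $\Sigma=\bigoplus_X\Sigma_X=PW\fS P$. On $\Ran P$ define
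\[
B=\Sigma T,\qquad g=(\1-B)^{-1}.
\]
All inverses in this section exist almost surely, for the same reason as $W_X$. From $\1-U=W^{-1}-\fS TP$ we get $G=W+W\fS TPG$. Applying $P$ gives $PG=gPW$, and thus
\begin{equation}\label{reduction}
G=W+W\fS T\,g\,PW.
\end{equation}

For links $i,j$ we write $g_{ji}=P_jgP_i$, and similarly for other matrices. A \emph{self-avoiding walk} with $l\geq0$ steps is a sequence of distinct links $i_0,\ldots,i_l$ such that $i_{r-1}$ and $i_r$ meet a common cluster $X_r$ for $1\leq r\leq l$. By (b) this cluster is unique. Put $\tau_X=\max_b\tau_{X,b}$, and let $\E'$ denote the average over the phases of the links only.

\begin{lemma}\label{lem:walk}
For any links $i$ and $j$,
\[
\E'\|g_{ji}\|^{1/2}\leq\sum_{(i_0,\ldots,i_l)}16^{l+1}\prod_{r=1}^l\tau_{X_r}^{1/2},
\]
where the sum runs over all self-avoiding walks from $i$ to $j$.
\end{lemma}

\begin{proof}
For a set $\Lambda$ of links let $g^\Lambda=(\1-P_\Lambda BP_\Lambda)^{-1}$ on $\Ran P_\Lambda$. It does not depend on the phases of links outside $\Lambda$. Let $i\in\Lambda$ and $\Lambda'=\Lambda\setminus\{i\}$. Block elimination gives
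\begin{align}
g^\Lambda_{ji}&=\sum_{i'\in\Lambda'}g^{\Lambda'}_{ji'}B_{i'i}\,g^\Lambda_{ii},\qquad j\in\Lambda',\label{step}\\
g^\Lambda_{ii}&=(\1-\e^{\ii\theta_i}A)^{-1},\qquad
\e^{\ii\theta_i}A:=P_iB(\1+g^{\Lambda'}P_{\Lambda'}B)P_i.\notag
\end{align}
The $2\times2$ matrix $A$ does not depend on $\theta_i$. It is also a contraction. Indeed, for $y\in\Ran P_i$ the vector $x=g^{\Lambda'}P_{\Lambda'}By$ satisfies
\[
P_{\Lambda'}B(x+y)=x,\qquad P_iB(x+y)=\e^{\ii\theta_i}Ay,
\]
so that $\|x\|^2+\|Ay\|^2\leq\|x\|^2+\|y\|^2$. By Lemma \ref{lem:apriori} the average of $\|g^\Lambda_{ii}\|^{1/2}$ over $\theta_i$ is at most $16$.

For $i'\neq i$ the norm $\|B_{i'i}\|=\|P_{i'}\Sigma P_i\|$ is independent of the link phases. It vanishes unless $i$ and $i'$ meet a common cluster $X$. In that case it is the modulus of an off-diagonal entry of the unitary matrix $\Sigma_X$, and hence at most $\tau_X$. Iterating \eqref{step} we obtain the finite expansion
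\[
g_{ji}=\sum_{(i_0,\ldots,i_l)}g^{\Lambda_l}_{i_li_l}B_{i_li_{l-1}}\cdots g^{\Lambda_1}_{i_1i_1}B_{i_1i_0}\,g^{\Lambda_0}_{i_0i_0},
\]
where $\Lambda_r$ consists of all links other than $i_0,\ldots,i_{r-1}$. Take norms and square roots term by term, and average over $\theta_{i_0},\theta_{i_1},\ldots,\theta_{i_l}$ in this order. At each stage only one remaining factor depends on the phase being averaged, and it contributes at most $16$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}

For distinct clusters $X$ and $Y$, equation \eqref{reduction} gives
\[
\|\Pi_YG\Pi_X\|\leq\|W_Y\|\,\|W_X\|\sum_{i,j}\|g_{ji}\|,
\]
where $i$ and $j$ run over the links meeting $X$ and $Y$, respectively. We take square roots, apply Lemma \ref{lem:walk}, and then average over the inner phases.

The pairs $(W_X,\tau_X)$ of different clusters are independent. By Lemma \ref{lem:apriori} and by (c),
\[
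\E\|W_X\|^{1/2}\leq4p^2,\qquad\E\,\tau_X^{1/2}\leq(q\varepsilon_q)^{1/2}=(64q)^{-q}.
\]
Since the links of a walk are distinct, a cluster occurs at most $q$ times among $X_1,\ldots,X_l$. So at least $l/q-2$ different clusters other than $X$ and $Y$ occur. We keep one factor for each of them and bound the other factors $\tau_{X_r}$ by one. The mean contribution of a walk with $l$ steps is then at most
\[
(4p^2)^2\,16^{l+1}(64q)^{2q-l}.
\]

Given $X$ there are at most $q(2q)^l$ such walks. Each allows two choices of $Y$, and both are within distance $l+1$ of $X$ in the graph formed by the clusters and links. Consequently
\begin{equation}\label{decay}
\sum_{Y:\ \mathrm{dist}(X,Y)>r}\E\|\Pi_YG\Pi_X\|^{1/2}\leq C(p,q)\,2^{-r}.
\end{equation}

Now let $i$ be any edge. Its ends lie in at most two clusters. Let $\Lambda$ consist of all edges meeting a cluster within distance $r$ of one of these. Then $|\Lambda|\leq2pq^{r+1}$, and \eqref{decay} gives
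\[
\E\|(\1-P_\Lambda)GP_i\|^{1/2}\leq2C(p,q)\,2^{-r}.
\]
For large $r$, Markov's inequality yields the condition of Definition \ref{def:loc}. \qed

\subsection{Ports with small transmission}

Standard boundary conditions contain no coupling constant, so (c) has to come from the shape of the clusters. We give two ways to obtain it. Both work for all magnetic phases.

\begin{lemma}\label{lem:degree}
If the port $b$ of $X$ lies at a vertex of degree $d$, then
\[
\E\,(\Sigma_X)_{bb}=\frac2d-1\qquad\text{and}\qquad\E\,\tau_{X,b}\leq\frac{2}{\sqrt d}.
\]
\end{lemma}

\begin{proof}
Replace $T$ by $wT$ in \eqref{scatter}. Then $\Sigma_X$ becomes a rational function of $w$, which is a contraction for $|w|<1$. Its mean over $|w|=1$ therefore equals its value at $w=0$, where the entry in question is $\fS_{bb}$. This proves the first claim. It follows that $\E\,\tau_{X,b}^2\leq1-(1-2/d)^2\leq4/d$.
\end{proof}

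For $d\geq3$, a \emph{bead} is the complete graph on $d+1$ vertices with one edge removed. The two vertices of the removed edge are its terminals. Each terminal receives one further edge from outside, so that all vertices of the bead have degree $d$.

\begin{lemma}\label{lem:bead}
Let $X$ be the disjoint union of a bead and a set $X'$, joined by a single edge. Let $b'$ be the end of this edge at $X'$, and let $b$ be the port of $X$ at the other terminal of the bead. Then
\[
\E\,\tau_{X,b}\leq\tfrac{35}{36}\,\E\,\tau_{X',b'}.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the $2\times2$ scattering matrix of the bead, with index $1$ for $b$. Put $\rho=|\sigma_{11}|=|\sigma_{22}|$. Lemma \ref{lem:degree} gives $\E\rho^2\geq1/9$. Let $\vartheta$ be the phase of the joining edge, and set $r=(\Sigma_X)_{bb}$ and $r'=(\Sigma_{X'})_{b'b'}$.

Send a unit amplitude into $b$ and nothing into the other ports. Restricting \eqref{scatter} to the bead and to $X'$, we see that the amplitude $x$ leaving the bead towards $X'$ returns as $\e^{2\ii\vartheta}r'x$. Thus
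\[
x=\sigma_{21}+\sigma_{22}\e^{2\ii\vartheta}r'x,\qquad|r|^2+|x|^2=1+|r'x|^2,
\]
the second equality by the unitarity of $\sigma$. Hence almost surely
\[
\tau_{X,b}=\tau_{X',b'}\,|x|=\tau_{X',b'}\,\frac{\sqrt{1-\rho^2}}{|1-\e^{2\ii\vartheta}\sigma_{22}r'|}.
\]

Write $(1-w)^{-1/2}=\sum_j\beta_jw^j$, so that $\beta_0=1$ and $0<\beta_j\leq1/2$ for $j\geq1$. If $\rho<1$, then by Parseval's identity the mean over $\vartheta$ of $|1-\e^{2\ii\vartheta}\sigma_{22}r'|^{-1}$ is at most
\[
\sum_j\beta_j^2\rho^{2j}\leq\tfrac12\bigl(1+(1-\rho^2)^{-1/2}\bigr).
\]
So the mean of $|x|$ over $\vartheta$ is at most $\frac12(1+\sqrt{1-\rho^2})\leq1-\rho^2/4$. This is also true for $\rho=1$, when $x=0$. Since $\sigma$, $\vartheta$ and $r'$ are independent, the claim follows.
\end{proof}

\section{The Counterexamples}\label{sec:examples}

For $f:V\to\C$ and $\epsilon=\pm1$ let $\mathcal E_\epsilon(f)=\sum|f(u)-\epsilon f(v)|^2$, the sum being over all edges $\{u,v\}$. We call a sequence of graphs with bounded degrees \emph{expanding} if there is a $c>0$ such that on each of them, for all $f$,
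\begin{equation}\label{expander}
\mathcal E_{1}(f)\geq c\min_{t\in\C}\sum_v|f(v)-t|^2,\qquad
\mathcal E_{-1}(f)\geq c\sum_v|f(v)|^2.
\end{equation}

For $q$-regular graphs this means that the nontrivial adjacency eigenvalues stay away from $\pm q$. We use three known facts. For fixed $q\geq3$, with probability tending to one, all nontrivial eigenvalues of a large random simple $q$-regular graph have modulus at most $2\sqrt{q-1}+o(1)$ \cite{Fr}, \cite{Bor}. With probability tending to one such a graph is $q$-connected \cite[Section 7.6]{Bol}. Finally, there are non-bipartite $6$-regular Ramanujan graphs with girth tending to infinity \cite{LPS}; they form an expanding sequence.

\begin{lemma}\label{lem:gap}
Let $\cH_n$ be expanding and let $\cG_n$ have bounded degrees. Suppose that the vertices of $\cH_n$ are identified with distinct vertices of $\cG_n$, called roots. Suppose further that, for some fixed $r$, every vertex of $\cG_n$ is within distance $r$ of a root, and roots adjacent in $\cH_n$ are joined in $\cG_n$ by a walk of odd length at most $r$. Then $\inf_n\gamma(\cG_n)>0$.
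\end{lemma}

\begin{proof}
All constants in this proof are independent of $n$. Along a walk $v_0,\ldots,v_l$,
\[
|f(v_0)-\epsilon^lf(v_l)|^2\leq l\sum_{j=1}^l|f(v_{j-1})-\epsilon f(v_j)|^2.
\]
Each edge lies on boundedly many walks of length at most $r$. Hence the form $\mathcal E_\epsilon$ of $\cH_n$, applied to the restriction of $f$ to the roots, is at most $C\mathcal E_\epsilon(f)$. Likewise,
\[
\sum_v|f(v)|^2\leq C\sum_{v\ \mathrm{root}}|f(v)|^2+C\mathcal E_\epsilon(f).
\]
Applying this to $f$ if $\epsilon=-1$ and to $f-t$ if $\epsilon=1$, we see that $\cG_n$ is expanding.

Write $M=M_0J$ with $(M_0)_{bc}=|\fS_{bc}|^2$. Let $\Pi$ be the projection onto the vectors which are constant on the ends at each vertex. Then $M_0$ is the identity on $\Ran\Pi$, and it acts as $1-4/\deg(v)$ on the vectors with zero sum supported at $v$. Such vectors occur only if $\deg(v)\geq3$. So the norm of $M_0$ on $\Ker\Pi$ is at most a constant $\alpha<1$.

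Let $Mx=\lambda x$ with $x\perp\mathbf 1$, $\|x\|=1$ and $|\lambda|=1-\delta$, and put $y=Jx$. Then
\[
(1-\delta)^2=\|M_0y\|^2\leq1-(1-\alpha^2)\|y-\Pi y\|^2.
\]
Thus $\|y-\Pi y\|=O(\sqrt\delta)$, and therefore $\|Jx-\lambda x\|=\|y-M_0y\|=O(\sqrt\delta)$. As $J$ is a self-adjoint involution, $\lambda=\epsilon+O(\sqrt\delta)$ for a sign $\epsilon$. It follows that $\|(J-\epsilon)\Pi y\|=O(\sqrt\delta)$.

Regard $\Pi y$ as a function $f$ on the vertices. We have shown that
\[
\mathcal E_\epsilon(f)=O(\delta),\qquad\sum_v\deg(v)f(v)=0,\qquad\sum_v\deg(v)|f(v)|^2=1-O(\delta).
\]
The last two relations give $\sum_v\deg(v)|f(v)-t|^2\geq1-O(\delta)$ for all $t$. By \eqref{expander}, $\delta$ is bounded away from zero.
\end{proof}

\begin{example}[Regular graphs of any degree]\label{ex:regular}
Let $d\geq3$ and let $\cH_n$ be an expanding sequence of $d$-regular graphs of growing size. Fix an integer $\nu\geq36\log(1/\varepsilon_d)$. Replace every edge of $\cH_n$ by a chain of $2\nu$ beads, connected to each other and to the two original vertices by $2\nu+1$ edges. The resulting graph $\cG_n$ is simple and $d$-regular.

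A cluster consists of an original vertex and the $\nu$ nearest beads on each of its $d$ chains. Conditions (a) and (b) of Theorem \ref{thm:decay} hold with $q=d$. Applying Lemma \ref{lem:bead} $\nu$ times gives $\E\,\tau_{X,b}\leq(35/36)^\nu\leq\varepsilon_d$, which is (c). The original vertices serve as roots, and each chain contains a path of odd length $6\nu+1$ between them.
\end{example}

\begin{example}[Large girth]\label{ex:girth}
Let $\cH_n$ be any growing sequence of connected simple graphs with degrees at most $q$. Attach $\lceil4/\varepsilon_q^2\rceil$ pendant edges to every vertex, and let each vertex form a cluster with its new neighbours. By Lemma \ref{lem:degree} the hypotheses of Theorem \ref{thm:decay} hold. The cycles of the graph are unchanged. If $\cH_n$ are the Ramanujan graphs mentioned above, then the girth tends to infinity and Lemma \ref{lem:gap} applies with $r=1$.
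\end{example}

\begin{example}[High connectivity]\label{ex:connected}
Let $q\geq4$ be even, and let $\cH_n$ be a growing expanding sequence of $q$-regular, $q$-connected graphs. Fix $d\geq4/\varepsilon_q^2$. Replace every vertex by a cluster which is the complete graph on $d+1$ vertices with $q/2$ disjoint edges removed. Attach the $q$ incident edges of $\cH_n$ to the $q$ vertices which have lost an edge, one to each.

The graph $\cG_n$ is $d$-regular, and Lemma \ref{lem:degree} gives (c). Deleting fewer than $q$ vertices leaves every cluster connected and destroys fewer than $q$ links. Hence $\cG_n$ is $q$-connected. Choose any root in each cluster. The clusters contain triangles, so the odd walks required in Lemma \ref{lem:gap} exist.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the graphs of Examples \ref{ex:regular}, \ref{ex:girth} and \ref{ex:connected}. Their gaps are bounded away from zero by Lemma \ref{lem:gap}. By Theorem \ref{thm:decay} they are localized for every choice of magnetic phases.

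Theorem \ref{thm:poisson} and Lemma \ref{lem:ergodic} show that the level processes are asymptotically Poisson. In particular, the convex functions $\Prob\{\xi_\theta((0,s])=0\}$ converge to $\e^{-s}$. Their derivatives then converge too, and Lemma \ref{lem:ergodic} gives the limit of the spacing distributions. This proves (i). Assertion (ii) is Proposition \ref{prop:eigenfunctions}.

For (iii) apply Theorem \ref{thm:poisson} with all $a_i=1$. Then $\varrho=N_n/\pi$, and $\xi_\theta$ is the rescaled eigenphase process of $U(\theta)$ reflected at the origin. Its Laplace functionals and correlation measures converge along every sequence of magnetic phases. So for each test function they converge uniformly in $\varphi$, and we may average over $\varphi$. If $\theta$ and $\varphi$ are independent and uniform, then so are the $2N_n$ phases $\theta_i\pm\varphi_i$, and $U(\theta)$ has the law of $\fS JD$.
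\end{proof}

\begin{thebibliography}{99}

\bibitem{AAT} R.~Abou-Chacra, P.~W.~Anderson, and D.~J.~Thouless, \emph{A selfconsistent theory of localization}, J. Phys. C \textbf{6} (1973), 1734--1752.

\bibitem{AM} M.~Aizenman and S.~Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. \textbf{157} (1993), 245--278.

\bibitem{ABB} L.~Alon, R.~Band, and G.~Berkolaiko, \emph{Universality of nodal count distribution in large metric graphs}, arXiv:2106.06096.

\bibitem{ATAF} P.~W.~Anderson, D.~J.~Thouless, E.~Abrahams, and D.~S.~Fisher, \emph{New method for a scaling theory of localization}, Phys. Rev. B \textbf{22} (1980), 3519--3526.

\bibitem{BaGa} F.~Barra and P.~Gaspard, \emph{On the level spacing distribution in quantum graphs}, J. Stat. Phys. \textbf{101} (2000), 283--319.

\bibitem{BG} G.~Berkolaiko and S.~Gnutzmann, \emph{Quantum graph models of quantum chaos: an introduction and some recent applications}, arXiv:2604.12690.

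\bibitem{BeKe} G.~Berkolaiko and J.~P.~Keating, \emph{Two-point spectral correlations for star graphs}, J. Phys. A \textbf{32} (1999), 7827--7841.

\bibitem{BK} G.~Berkolaiko and P.~Kuchment, \emph{Introduction to Quantum Graphs}, Amer. Math. Soc., Providence, 2013.

\bibitem{BGS} O.~Bohigas, M.~J.~Giannoni, and C.~Schmit, \emph{Characterization of chaotic quantum spectra and universality of level fluctuation laws}, Phys. Rev. Lett. \textbf{52} (1984), 1--4.

\bibitem{Bol} B.~Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge Univ. Press, 2001.

\bibitem{Bor} C.~Bordenave, \emph{A new proof of Friedman's second eigenvalue theorem and its extension to random lifts}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1393--1439.

\bibitem{CGK} J.-M.~Combes, F.~Germinet, and A.~Klein, \emph{Generalized eigenvalue-counting estimates for the Anderson model}, J. Stat. Phys. \textbf{135} (2009), 201--216.

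\bibitem{Fr} J.~Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. \textbf{195} (2008), no.~910.

\bibitem{Ge} L.~Geisinger, \emph{Poisson eigenvalue statistics for random Schr\"odinger operators on regular graphs}, Ann. Henri Poincar\'e \textbf{16} (2015), 1779--1806.

\bibitem{GA} S.~Gnutzmann and A.~Altland, \emph{Spectral correlations of individual quantum graphs}, Phys. Rev. E \textbf{72} (2005), 056215.

\bibitem{GKP} S.~Gnutzmann, J.~P.~Keating, and F.~Piotet, \emph{Eigenfunction statistics on quantum graphs}, Ann. Physics \textbf{325} (2010), 2595--2640.

\bibitem{GS} S.~Gnutzmann and U.~Smilansky, \emph{Quantum graphs: applications to quantum chaos and universal spectral statistics}, Adv. Phys. \textbf{55} (2006), 527--625.

\bibitem{HJ} E.~Hamza and A.~Joye, \emph{Spectral transition for random quantum walks on trees}, Comm. Math. Phys. \textbf{326} (2014), 415--439.

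\bibitem{HJS} E.~Hamza, A.~Joye, and G.~Stolz, \emph{Dynamical localization for unitary Anderson models}, Math. Phys. Anal. Geom. \textbf{12} (2009), 381--444.

\bibitem{HK} P.~D.~Hislop and M.~Krishna, \emph{Eigenvalue statistics for random Schr\"odinger operators with non rank one perturbations}, Comm. Math. Phys. \textbf{340} (2015), 125--143.

\bibitem{Hu} D.~Hundertmark, \emph{A short introduction to Anderson localization}, in: Analysis and Stochastics of Growth Processes and Interface Models, Oxford Univ. Press, 2008, 194--218.

\bibitem{KS} V.~Kostrykin and R.~Schrader, \emph{Laplacians on metric graphs: eigenvalues, resolvents and semigroups}, in: Quantum Graphs and Their Applications, Contemp. Math. \textbf{415}, Amer. Math. Soc., 2006, 201--225.

\bibitem{KoSm} T.~Kottos and U.~Smilansky, \emph{Periodic orbit theory and spectral statistics for quantum graphs}, Ann. Physics \textbf{274} (1999), 76--124.

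\bibitem{LPS} A.~Lubotzky, R.~Phillips, and P.~Sarnak, \emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.

\bibitem{MO} A.~Maltsev and M.~Osman, \emph{Mesoscopic linear statistics for two ensembles of random generalised quantum graphs}, arXiv:2607.02356.

\bibitem{Mi} N.~Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson tight binding model}, Comm. Math. Phys. \textbf{177} (1996), 709--725.

\bibitem{PW} Z.~Pluha\v{r} and H.~A.~Weidenm\"uller, \emph{Universal quantum graphs}, Phys. Rev. Lett. \textbf{112} (2014), 144102.

\bibitem{SS} H.~Schanz and U.~Smilansky, \emph{Periodic-orbit theory of Anderson localization on graphs}, Phys. Rev. Lett. \textbf{84} (2000), 1427--1430.

\bibitem{SW} B.~Simon and T.~Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. \textbf{39} (1986), 75--90.

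\bibitem{Tanner} G.~Tanner, \emph{Unitary-stochastic matrix ensembles and spectral statistics}, J. Phys. A \textbf{34} (2001), 8485--8500.

\end{thebibliography}

\end{document}
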